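\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bX}{\mathbf{X}}
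\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\LG}{\mathbf{LG}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Localized characteristic classes and $p$-fields]{Localized characteristic classes for 2-periodic complexes and $p$-fields for arbitrary subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, over the integers, all characteristic classes of 2-periodic complexes that are localized to a jump locus of the cohomology. We do the same for sections and cosections of any rank. In both cases the localization is unique, and the classes that occur form Pragacz's ideal. This contains the theorem of Kim and Oh that cosection localization is a localized Chern character.

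We also remove the complete intersection hypothesis from their comparison of virtual classes, by dividing the $p$-fields by the syzygies of the equations. In particular, the Gromov--Witten classes of every smooth projective variety are, up to sign, the localized virtual classes of a linear sigma model with solvable gauge group and cubic superpotential.
\end{abstract}

\keywords{2-periodic complexes, degeneracy loci, cosection localization, virtual classes, $p$-fields, syzygies}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main Results}
Let $E^+$ and $E^-$ be vector bundles of ranks $m$ and $n$ on a scheme $Y$, with maps
\[ d^+ : E^+\to E^-, \qquad d^-: E^-\to E^+ . \]
We call $E=(E^\pm,d^\pm)$ a {\em half complex} if $d^-d^+=0$, and a {\em 2-periodic complex} if in addition $d^+d^-=0$. For $m=1$, the maps of a half complex amount to a section $\beta$ and a cosection $\alpha$ of $F=\Hom(E^+,E^-)$ with $\alpha(\beta)=0$.

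Two localized classes are known for such data. Polishchuk and Vaintrob \cite{PV} localize $\ch(E^+)-\ch(E^-)$ to the locus where a 2-periodic complex has nonexact fibers. The cosection localization of Kiem and Li \cite{KL} localizes $c_n(F)$ to the common zero locus $Z(\alpha,\beta)$; we denote the result by $e(F;\alpha,\beta)$. Extending work of Chang, Li, and Li \cite{CLL}, Kim and Oh \cite[Theorem 1.1]{KO} prove that with rational coefficients
\begin{equation}\label{eq:KO}
e(F;\alpha,\beta)=\td F\cdot \ch^Y_{Z(\alpha,\beta)}(\{\alpha,\beta\}).
\end{equation}
Here $\{\alpha,\beta\}$ is the 2-periodic Koszul complex $(\bigwedge^\bullet F^\vee,\ \alpha\wedge+\iota_\beta)$. A K-theoretic version is due to Oh and Sreedhar \cite{OS}.

Our first result classifies all such localizations, including those supported on the deeper jump loci. Fix $k$ with $\max(0,m-n)<k\le m$. For a 2-periodic complex put
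\[ X_k=\{y\in Y : \dim \big(\Ker d^+(y)/\Img d^-(y)\big)\ge k\}, \]
and for a half complex put
\[ X_k=\{y\in Y : \dim \Ker d^+(y)\ge k \text{ and } \dim\Coker d^-(y)\ge k\}. \]
A {\em characteristic class localized to $X_k$} assigns to each $E$ a bivariant class in $A^*(X_k\to Y)$, compatibly with pullback. Forgetting the support gives an element of the polynomial ring $R=\ZZ[c_i(E^+),c_j(E^-)]$. Let $J_k\subset R$ be the ideal generated by the Schur determinants
\[ \Delta_\lambda(E^--E^+)=\det\big(c_{\lambda_i-i+j}(E^--E^+)\big), \]
where $\lambda$ runs over the partitions with $\lambda_k\ge n-m+k$.

\begin{Thm}\label{Thm1}
For 2-periodic complexes, and likewise for half complexes, forgetting the support is an isomorphism from the $R$-module of characteristic classes localized to $X_k$ onto $J_k$. This holds over any field and with integer coefficients.
\end{Thm}

Write $P^{\loc}$ for the localization of $P\in J_k$. By Pragacz \cite{Pr}, $J_k$ is the ideal of polynomials universally supported on the degeneracy locus $\{\dim\Ker d^+\ge k\}$ of a single map. Thus $d^-$ shrinks the support of each of these classes, and it does so in exactly one way. For example, if $m=n\ge 2$, the class $c_2^2-c_1c_3$ of a 2-periodic complex localizes to the locus where the even cohomology has dimension at least two. For half complexes we obtain a cosection localization of Thom--Porteous classes (Corollary \ref{Cor:Porteous}). The case $m=k=1$ gives \eqref{eq:KO} without denominators, together with a converse.

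\begin{Cor}\label{Cor1}
Every characteristic class of $(F,\alpha,\beta)$ localized to $Z(\alpha,\beta)$ is the product of $e(F;\alpha,\beta)$ and a unique polynomial in the Chern classes of $F$. In particular, for $i>0$,
\[ c_i^{\loc}(\{\alpha,\beta\})=\frac{c_i\big(\sum_j(-1)^j\bigwedge^jF^\vee\big)}{c_n(F)}\cdot e(F;\alpha,\beta) \]
with integer coefficients. This class is zero for $i<n$, and it equals $(-1)^{n-1}(n-1)!\,e(F;\alpha,\beta)$ for $i=n$.
\end{Cor}

\medskip

We next turn to the comparison of virtual classes. Let $Y$ now be a smooth stack over $\CC$, and let $Q_Y$ be a moduli space of stable maps or $\varepsilon$-stable quasimaps to $Y$. For a closed substack $Z\subset Y$, let $Q_Z\subset Q_Y$ be the space of maps to $Z$. When $Z$ is cut out by a regular section, $[Q_Z]^{\vir}$ equals, up to sign, the localized virtual class of the space of maps to $Y$ with $p$-fields. Chang and Li \cite{CL} prove this numerically for the quintic. Kim and Oh \cite[Theorem 1.2]{KO} prove it for geometric phases of linear sigma models. Chen, Janda, and Webb \cite{CJW} and Picciotto \cite{Pic} allow general $Y$. The most general versions are those of Oh and Thomas \cite{OT} and Kiem and Park \cite{KP}.

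In each of these comparisons the normal bundle, or normal complex, is the restriction of the one in which the equations take values. For a smooth $Z\subset\PP^N$ this forces $K_Z$ to be a multiple of the hyperplane class. We remove this restriction. By a {\em presentation} of $Z$ we mean a complex of vector bundles
\[ F_2\xrightarrow{\ \phi\ }F_1\xrightarrow{\ s\ }\cO_Y \]
such that $\Img s$ is the ideal of $Z$, and $\Ker s$ is generated by $\Img\phi$ and the Koszul syzygies. If $Y$ has the resolution property, every $Z$ has a presentation. The case $F_2=0$ is that of a regular section. The function $s$ on $F_1$ descends to the stack $[F_1/F_2]$. Let $\LG$ be the moduli stack of maps to $Y$ with a $p$-field valued in $[F_1/F_2]$. It has a cosection $d\varphi$ and a localized virtual class $[\LG]^{\vir}_\varphi$; see \S\ref{sec:LG}.

\begin{Thm}\label{Thm2}
Let $Z\subset Y$ be any closed substack with a presentation. Suppose that the canonical obstruction theory of $Q_Z$ is perfect, as it is whenever $Z$ is smooth. Then the zero locus of $d\varphi$ is a vector bundle stack $\rho:Z(d\varphi)\to Q_Z$. The pullback $\rho^*$ is an isomorphism of Chow groups, and
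\[ \rho^*[Q_Z]^{\vir}=(-1)^{\chi}\,[\LG]^{\vir}_{\varphi}, \]
where $\chi$ is the virtual codimension of $Q_Z$ in $Q_Y$.
\end{Thm}

The only hypothesis is the one that defines the left hand side. For smooth $Z$ we have $\chi=\chi(C,f^*N_{Z/Y})$ at a map $f:C\to Z$.

\begin{Cor}\label{Cor2}
For every smooth projective variety $Z$ there are a linear representation $V_1\oplus V_2$ of a group $G=\GG_a^b\rtimes\GG_m$ and a $G$-invariant cubic polynomial $w$ with the following property. In every genus and degree, and for any number of markings, the localized virtual class of the model
\[ \big(\,[((V_1-\{0\})\times V_2)/G],\ w\,\big) \]
is $(-1)^\chi\rho^*$ of the virtual class of the moduli space of stable maps to $Z$.
\end{Cor}

\subsection{Conventions}
Schemes are separated and of finite type over the base field. In \S\ref{sec:2} the field is arbitrary and Chow groups have integer coefficients; the same proofs work with rational coefficients. Bivariant classes are as in \cite[Chapter 17]{Ful}. In \S\ref{sec:3} the field is $\CC$, and we use the Chow groups of \cite{Kr} with rational coefficients. Supports and zero loci of cosections are considered up to nilpotents. Bold letters denote derived stacks, and the corresponding plain letters denote their classical truncations.

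\section{Localized Characteristic Classes}\label{sec:2}

In this section we prove Theorem \ref{Thm1}. Existence comes from a graph construction and uniqueness from a splitting principle. We fix $m$, $n$, and one of the two settings. An {\em object} means a 2-periodic complex in the first setting and a half complex in the second.

\subsection{Definition}
A {\em rank condition} is a nonempty set $\Sigma\subset\ZZ_{\ge0}^2$ which is closed under decreasing either coordinate. For an object $E$ on $Y$, the set
\[ X_\Sigma(E)=\{y\in Y:(\rank d^+(y),\rank d^-(y))\in\Sigma\} \]
is closed and commutes with base change. The locus $X_k$ corresponds to $\{a+b\le m-k\}$ for 2-periodic complexes and to $\{\max(a,b)\le m-k\}$ for half complexes.

A {\em characteristic class of degree $i$ localized to $X_\Sigma$} is a rule $c$ which gives a class $c(E)\in A^i(X_\Sigma(E)\to Y)$ for each object $E$ on each scheme $Y$. It must be invariant under isomorphisms and satisfy $c(g^*E)=g^*c(E)$ for every $g:Y'\to Y$.

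\begin{Lemma}\label{lem:poly}
There is a unique $\bar c\in R$ such that, for every $E$, the image of $c(E)$ in $A^i(Y)$ is $\bar c(E^+,E^-)$.
\end{Lemma}

\begin{proof}
Consider the object $(E^\pm,td^\pm)$ on $Y\times\A^1$. For any $Y'\to Y$, the Gysin maps $A_*(Y'\times\A^1)\to A_*(Y')$ at $t=0$ and $t=1$ coincide. Hence the image of $c(E)$ is the value of $c$ on $(E^\pm,0)$. This value defines an operational class on $BGL_m\times BGL_n$. The ring of such classes is $R$; see \cite{EG}.
\end{proof}

\subsection{Graph Construction}
We extend the construction of \cite{PV}, which goes back to \cite{BFM}. Let
\[ \eta:\GG=\Gr_m(E^+\oplus E^-)\times_Y\Gr_n(E^+\oplus E^-)\to Y \]
be the projection, with tautological subbundles $\xi^+$ and $\xi^-$. For $t\in\A^1$ the graphs
\begin{equation}\label{eq:graphs}
\{(e,td^+e):e\in E^+\},\qquad \{(td^-f,f):f\in E^-\}
\end{equation}
define a closed immersion $Y\times\A^1\hookrightarrow\GG\times\A^1$. Let $\Omega\subset\GG$ be the closed subset on which the fibers satisfy $\dim(\xi^+\cap\xi^-)>m-k$, and put
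\[ \GG'=\eta^{-1}(X_k)\cup\Omega . \]
For $m=n$ and $k=1$, the set $\Omega$ is the diagonal used in \cite{PV}.

\begin{Lemma}\label{lem:closed}
The subset $\Gamma=(Y\times\A^1)\cup(\GG'\times\{\infty\})$ of $\GG\times\PP^1$ is closed.
\end{Lemma}

\begin{proof}
Consider a point of $Y\times\PP^1$ over a discrete valuation ring on which $\mu=1/t$ is a nonzero element of the maximal ideal. Suppose that the closed point maps to $y\notin X_k$. The graphs \eqref{eq:graphs} extend to subbundles $\xi^\pm$ over the ring. We must show that their closed fibers $\xi_0^\pm$ meet in dimension greater than $m-k$.

For every $e\in E^+$ we have $(\mu e,d^+e)\in\xi^+$. Since $d^-d^+=0$, we also have $(0,d^+e)\in\xi^-$. Therefore
\begin{equation}\label{eq:image}
0\oplus\Img d^+(y)\subset\xi_0^+\cap\xi_0^- .
\end{equation}
For a 2-periodic complex, by symmetry, the intersection also contains $\Img d^-(y)\oplus0$. Its dimension is then at least $\rank d^+(y)+\rank d^-(y)>m-k$.

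For a half complex, \eqref{eq:image} suffices if $\rank d^+(y)>m-k$. Otherwise $\rank d^-(y)>m-k$. The map $(e,f)\mapsto d^-f$ vanishes on $\xi^+$, and $(e,f)\mapsto d^-f-\mu e$ vanishes on $\xi^-$. So both $\xi_0^\pm$ lie in $E^+(y)\oplus\Ker d^-(y)$, which has dimension $m+n-\rank d^-(y)$. Hence they meet in dimension at least $\rank d^-(y)$.
\end{proof}

\begin{Lemma}\label{lem:vanish}
If $\lambda_k\ge n-m+k$, then $\Delta_\lambda(\xi^--\xi^+)$ acts as zero on the Chow group of every closed subset of $\Omega$.
\end{Lemma}

\begin{proof}
Let $V\subset\Omega$ be an integral closed subscheme. At its generic point choose a subspace of $\xi^+\cap\xi^-$ of dimension $m-k+1$. On a proper birational model of $V$, it extends to a subbundle of both $\xi^+$ and $\xi^-$. The quotients $A$ and $B$ have ranks $k-1$ and $n-m+k-1$, and $\xi^--\xi^+=B-A$. From $c(A)c(B-A)=c(B)$ we obtain
\[ \sum_{a=0}^{k-1}c_a(A)\,c_{l-a}(B-A)=0\qquad\text{for } l\ge n-m+k . \]
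For $i\le k\le j$ we have $\lambda_i-i+j\ge n-m+k$. So column operations make all these entries of the matrix defining $\Delta_\lambda$ zero. The first $k$ rows are then supported in $k-1$ columns, and the determinant vanishes. Now apply the projection formula.
\end{proof}

\begin{Prop}\label{prop:exist}
Every element of $J_k$ comes from a characteristic class localized to $X_k$.
\end{Prop}

\begin{proof}
It is enough to treat a generator $\Delta_\lambda$. Given $\gamma\in A_*(Y)$, extend $\gamma\times[\A^1]$ to a class $\tilde\gamma\in A_*(\Gamma)$. Two extensions differ by a class supported over $\infty$, and the Gysin map $\infty^!$ kills such a class. Thus $\infty^!\tilde\gamma\in A_*(\GG')$ depends only on $\gamma$. Use the exact sequence
\[ A_*(\eta^{-1}(X_k)\cap\Omega)\to A_*(\eta^{-1}(X_k))\oplus A_*(\Omega)\to A_*(\GG')\to0 \]
to write $\infty^!\tilde\gamma=z_1+z_2$, with $z_1$ on $\eta^{-1}(X_k)$ and $z_2$ on $\Omega$. Define
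\begin{equation}\label{eq:def}
\Delta_\lambda^{\loc}(E)\cap\gamma=\eta_*\big(\Delta_\lambda(\xi^--\xi^+)\cap z_1\big)\in A_*(X_k).
\end{equation}
By Lemma \ref{lem:vanish}, this does not depend on the decomposition. For $Y'\to Y$ we apply the same definition to $E|_{Y'}$.

The sets $\Gamma$, $\Omega$, and $X_k$ commute with base change. Proper pushforward, flat pullback, and refined Gysin maps therefore carry a choice of $(\tilde\gamma,z_1,z_2)$ for $\gamma$ to such a choice for the image of $\gamma$. They also commute with $\eta_*$ and with Chern classes. Hence \eqref{eq:def} is a bivariant class, compatible with pullback.

By Lemma \ref{lem:vanish}, the image of \eqref{eq:def} in $A_*(Y)$ is $\eta_*(\Delta_\lambda(\xi^--\xi^+)\cap\infty^!\tilde\gamma)$. By Lemma \ref{lem:closed} we may push $\tilde\gamma$ forward to $\GG\times\PP^1$, where $\infty^!=0^!$. At $t=0$ the graphs are $E^+$ and $E^-$. So the image is $\Delta_\lambda(E^--E^+)\cap\gamma$.
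\end{proof}

\subsection{Splitting Principle}
We reduce uniqueness to a statement about quivers. The next lemma is the argument of Atiyah and Bott \cite{AB}, which was applied to quivers by Feh\'er and Rim\'anyi \cite{FR}.

\begin{Lemma}\label{lem:AB}
Let $\cR$ be the space of representations, with a fixed dimension vector, of a disjoint union of quivers of type $A$. Let $H$ be the product of general linear groups acting on it. For every closed invariant subset $X\subset\cR$, the pushforward $A^H_*(X)\to A_*^H(\cR)$ is injective.
\end{Lemma}

\begin{proof}
There are finitely many orbits. Let $O$ be the orbit of $M=\bigoplus_j I_j^{\oplus r_j}$, where the $I_j$ are distinct indecomposables. Its stabilizer is the semidirect product of $\prod_j GL_{r_j}$ and a split unipotent group, so $A_H^*(O)$ is a polynomial ring over $\ZZ$. The normal space to $O$ is $\Ext^1(M,M)$. Since $\Ext^1(I_j,I_j)=0$, a maximal torus of $\prod_jGL_{r_j}$ has no zero weight on this space. So the Euler class of the normal bundle is not a zero divisor.

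We use induction on the number of orbits in $X$. Let $z$ lie in the kernel, and let $O$ be an orbit which is open in $X$. Then $O$ is closed in $\cR-(X-O)$, and the self-intersection formula gives $z|_O=0$. Hence $z$ comes from a class on $X-O$. That class maps to zero in $A^H_*(\cR)$, so it is zero by induction.
\end{proof}

\begin{Prop}\label{prop:unique}
Let $c$ be a characteristic class localized to $X_\Sigma$, for any rank condition $\Sigma$. If $\bar c=0$, then $c=0$.
\end{Prop}

\begin{proof}
We must show that $c(E)\cap[Y]=0$ for every object $E$ on an integral scheme $Y$. As in \cite[\S2.4]{KO}, we may replace $Y$ by a proper birational model. So we may assume that $Y$ is quasi-projective and that the kernels of $d^\pm$ at the generic point extend to subbundles $K^\pm\subset E^\pm$. Pullback to a torsor under a vector bundle is an isomorphism on Chow groups \cite{Kr}. By Jouanolou's device \cite{Jou} we may therefore assume that $Y$ is affine. Choose splittings $E^\pm=K^\pm\oplus L^\pm$.

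The identities $d^\pm(K^\pm)=0$ and the inclusion $d^+(E^+)\subset K^-$ hold at the generic point, hence everywhere. Thus a half complex is given by a representation
\[ L^-\to E^+\to K^- \]
of the quiver $A_3$ in vector bundles. For a 2-periodic complex we also have $d^-(E^-)\subset K^+$, so it is given by a representation
\[ L^+\to K^-,\qquad L^-\to K^+ \]
of $A_2\sqcup A_2$. Conversely, every representation of these quivers defines an object, with no relation imposed.

As $Y$ is affine, the bundles at the vertices are quotients of $\cO_Y^{\oplus l}$ for all large $l$. Hence $E$ is pulled back from the universal object $E_W$ on a smooth variety $W$, namely the bundle with fiber $\cR$ over a product of Grassmannians. Let $i$ be the degree of $c$. For large $l$, the map
\[ A_{\dim W-i}(X_\Sigma(E_W))\to A_{\dim W-i}(W) \]
is by definition a graded piece of the map in Lemma \ref{lem:AB}, so it is injective. It sends $c(E_W)\cap[W]$ to $\bar c\cap[W]=0$. Therefore $c(E_W)\cap[W]=0$. Since $W$ is smooth, a bivariant class over $W$ is determined by its value on $[W]$; see \cite[Propositions 17.3.1 and 17.4.2]{Ful}. So $c(E_W)=0$, and $c(E)=0$.
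\end{proof}

\noindent{\em Proof of Theorem \ref{Thm1}.}
The map $c\mapsto\bar c$ is injective by Proposition \ref{prop:unique}, and its image contains $J_k$ by Proposition \ref{prop:exist}. For the reverse inclusion take objects with $d^-=0$. They show that, for every map $d^+:E^+\to E^-$ on any scheme and every Chow class $\gamma$, the class $\bar c\cap\gamma$ is supported on $\{\rank d^+\le m-k\}$. Pragacz's theorem \cite[Theorem 3.4]{Pr} states that the polynomials with this property form the ideal $J_k$. \hfill$\Box$

\subsection{Cosection Localization}
Let $\beta$ be a section and $\alpha$ a cosection of a bundle $F$ of rank $n\ge1$, with $\alpha(\beta)=0$. For integral $V$, the cone $C_{V\cap Z(\beta)}V\subset F$ lies in the kernel of $\alpha$ by \cite[\S2.3]{KO}. By definition,
\[ e(F;\alpha,\beta)\cap[V]=0^!_{F,\alpha}[C_{V\cap Z(\beta)}V], \]
where $0^!_{F,\alpha}$ is the localized Gysin map of \cite[\S2]{KL}. On schemes this construction needs no denominators. It gives a bivariant class which is compatible with pullback and localizes $c_n(F)$; see also \cite[\S3.2]{OT1}. For the tautological section on $\{\alpha=0\}\subset F$ it returns $0^!_{F,\alpha}$, which is the form in which \eqref{eq:KO} is stated in \cite{KO}.

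\medskip

\noindent{\em Proof of Corollary \ref{Cor1}.}
Through $F=\Hom(E^+,E^-)$, a localized class $c$ of triples $(F,\alpha,\beta)$ becomes a localized class of half complexes with $m=k=1$. For $l\ge n$ we have
\[ c_l(E^--E^+)=(-c_1(E^+))^{l-n}c_n(F), \]
so $J_1$ is generated by $c_n(F)$. Taking $E^+$ trivial, Theorem \ref{Thm1} gives
\[ c=\big(\bar c/c_n(F)\big)\cdot e(F;\alpha,\beta). \]

The Koszul complex $\{\alpha,\beta\}$ has two terms of equal rank, and its fibers are exact precisely off $Z(\alpha,\beta)$. By Theorem \ref{Thm1} with $k=1$, it has localized Chern classes $c_i^{\loc}$ for $i>0$, and the formula above applies to them. The last assertion follows from Newton's identities and
\begin{equation}\label{eq:BS}
\ch\Big(\sum_j(-1)^j{\textstyle\bigwedge^j}F^\vee\Big)=c_n(F)\,(\td F)^{-1}.
\end{equation}
This completes the proof. \hfill$\Box$

\begin{Rmk}
1. Applying Corollary \ref{Cor1} with rational coefficients to the localized Chern character and using \eqref{eq:BS}, we recover \eqref{eq:KO}. The case of Deligne--Mumford stacks follows by passing to a finite cover by a scheme.

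2. By uniqueness, $e(F;\alpha,\beta)=\Delta_{(n)}^{\loc}$. So \eqref{eq:def} computes cosection localization from the graphs of $\alpha$ and $\beta$ alone, with no Koszul complex and no Todd class.
\end{Rmk}

\begin{Cor}\label{Cor:Porteous}
Suppose that $d^-d^+=0$. Then the localized Thom--Porteous class of \cite[\S14.4]{Ful} on $\{\dim\Ker d^+\ge k\}$ is the pushforward of a canonical class on
\[ \{\dim\Ker d^+\ge k\}\cap\{\dim\Coker d^-\ge k\}. \]
\end{Cor}

\begin{proof}
Let $\lambda$ have $k$ parts equal to $n-m+k$. The Thom--Porteous class is the pushforward of a localized top Chern class on $\Gr_k(E^+)$. It is therefore a localized characteristic class for the rank condition $\{a\le m-k\}$, and its polynomial is $\Delta_\lambda$. By Proposition \ref{prop:unique} it is the pushforward of $\Delta_\lambda^{\loc}$.
\end{proof}

\section{Comparisons of virtual classes}\label{sec:3}

In this section we construct the moduli stack of maps with $p$-fields modulo syzygies and prove Theorem \ref{Thm2}. Derived Deligne--Mumford (DM) stacks are assumed to be separated and of finite type. For a perfect complex $\cE$, we write $\tot\cE$ for the derived stack of its sections.

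\subsection{Set-up}

\subsubsection{Localized virtual classes}
Let $\bX$ be a quasi-smooth derived DM stack and let $\varphi\in H^{-1}(\bX,\cO)$. Then $d\varphi$ induces a cosection of the obstruction sheaf. Let $[\bX]^{\vir}_\varphi\in A_*(Z(d\varphi))$ be the class of Kiem and Li. We use two cases of the virtual pullback formula \cite{KL,CKL}. If $g:\bX'\to\bX$ is smooth, or is the inclusion of a derived fiber of a map from $\bX$ to a smooth variety, then
\begin{equation}\label{eq:pullback}
Z(d\,g^*\varphi)=g^{-1}Z(d\varphi),\qquad [\bX']^{\vir}_{g^*\varphi}=g^![\bX]^{\vir}_\varphi .
\end{equation}

Let $\bQ$ be a quasi-smooth derived DM stack, $\cE$ a perfect complex of amplitude $[0,1]$ on it, and $u$ a section of $\cE$. Put
\[ \bL(\cE,u)=\tot(\cE^\vee[-1]), \]
and equip it with the function $\varphi$ given by pairing with $u$. Its closed points are the pairs $(q,p)$ with $q\in Q$ and $p\in H^1(\cE|_q)^\vee$. By \cite[\S2]{OT} or \cite[Theorem B]{KP},
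\begin{equation}\label{eq:zero}
(q,p)\in Z(d\varphi)\iff u(q)=0\ \text{ and }\ p\circ du=0\text{ on }H^1(\TT_{\bQ}|_q).
\end{equation}
We also use the comparison theorem in the following form, due to \cite{OT} and \cite[Corollary C]{KP}. If the derived zero locus $\bM$ of $u$ is quasi-smooth, then $Z(d\varphi)=M$ and
\begin{equation}\label{eq:known}
[\bL(\cE,u)]^{\vir}_\varphi=(-1)^{\rank\cE}[\bM]^{\vir}.
\end{equation}

\subsubsection{LG maps}\label{sec:LG}
Let $Y$ be a smooth algebraic stack of finite type with affine diagonal. Let $\bQ_Y$ be an open substack of the derived stack of maps from marked prestable orbi-curves to $Y$. We assume that it is a derived DM stack in the above sense, and that the universal curve has a line bundle $\cO(1)$ which comes from an ample bundle on each coarse fiber. Stable maps and $\varepsilon$-stable quasimaps satisfy these assumptions. The stack $\bQ_Y$ is quasi-smooth. Write $\pi$ for the universal curve, $\omega$ for its dualizing sheaf, and $f$ for the universal map.

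For a closed substack $Z\subset Y$, let $\bQ_Z\to\bQ_Y$ be the derived stack of maps to $Z$. This morphism is a closed immersion. The hypothesis of Theorem \ref{Thm2} means that $\bQ_Z$ is quasi-smooth. It holds if $Z$ is smooth. It also holds for quasimaps if $Z$ is a local complete intersection with smooth stable locus \cite{CKM}.

Given a presentation of $Z$, put $F_\bullet=[F_2\to F_1]$ in degrees $-1$ and $0$, and define
\[ \LG=\tot\RR\pi_*(f^*F_\bullet\ot\omega). \]
A point of $\LG$ over $f:C\to Y$ is a torsor under $f^*F_2\ot\omega_C$ together with an equivariant map to $f^*F_1\ot\omega_C$. The composition
\[ \RR\pi_*(f^*F_\bullet\ot\omega)\xrightarrow{\ s\ }\RR\pi_*\omega\longrightarrow\cO[-1] \]
defines a function $\varphi\in H^{-1}(\LG,\cO)$. For $F_2=0$ these are the usual moduli space with $p$-fields and its cosection.

In general $\LG$ is an Artin stack with unipotent stabilizers, so we define its class on a chart. As in \cite[\S3.2.1]{KO}, choose an exact sequence of vector bundles
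\[ 0\to f^*F_2^\vee\to\cA\to\cB\to0 \]
such that $H^1(C,\cA|_C)=0$ for every fiber $C$. For instance, take $\cA=\pi^*(\pi_*\cO(l))^\vee\ot f^*F_2^\vee(l)$ with $l\gg0$. Then $B=\RR\pi_*\cB$ is a vector bundle. The complex
\begin{equation}\label{eq:E}
\cE=\RR\pi_*[f^*F_1^\vee\to\cA]
\end{equation}
has amplitude $[0,1]$, and $s$ gives a section $u$ of it. Serre duality gives a triangle
\[ B^\vee\to\cE^\vee[-1]\to\RR\pi_*(f^*F_\bullet\ot\omega). \]
Hence $\bL(\cE,u)\to\LG$ is a torsor under $B^\vee$, compatible with the functions $\varphi$. Pullback along such a torsor is an isomorphism on Chow groups \cite{Kr}. We define $[\LG]^{\vir}_\varphi\in A_*(Z(d\varphi))$ as the unique class which pulls back to $[\bL(\cE,u)]^{\vir}_\varphi$. It does not depend on $\cA$, by \eqref{eq:pullback} applied to the fiber product of two charts over $\LG$.

\subsection{Proof of the Comparison}

\begin{Rmk}
The degeneration to the normal cone used below goes back to \cite{CL}, and also appears in \cite{KO,CML,CJW}. For $F_2\ne0$ the derived zero locus of $u$ is usually not quasi-smooth, so \eqref{eq:known} does not apply to \eqref{eq:E}. In that situation Kiem and Park \cite[Theorems A and B]{KP} identify the localized class with the Oh--Thomas class of the $(-2)$-shifted cotangent bundle of the zero locus. What we add is the use of syzygies and the resulting identification with $[Q_Z]^{\vir}$. The principle that identities among equations generate gauge symmetries is familiar from the Batalin--Vilkovisky formalism.
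\end{Rmk}

\subsubsection{Degeneration}
Let $\bM\to\bQ$ be a closed immersion of quasi-smooth derived DM stacks. Its normal complex $\cN=\TT_{\bM/\bQ}[1]$ has amplitude $[0,1]$. Let $(\cE,u)$ be as above, and suppose that $u|_{\bM}$ is given a null-homotopy. We then have a map $du:\cN\to\cE|_{\bM}$.

\begin{Prop}\label{prop:clean}
Assume the following.
\begin{enumerate}
\item The section $u$ is nonzero at every closed point of $Q-M$.
\item At every closed point of $M$, the map $du$ is bijective on $H^0$ and injective on $H^1$.
\end{enumerate}
Then the fiber of $\cE^\vee[-1]|_{\bM}\to\cN^\vee[-1]$ is a vector bundle $\rho:V\to M$. Moreover $Z(d\varphi)=V$, and
\[ [\bL(\cE,u)]^{\vir}_\varphi=(-1)^{\rank\cN}\rho^*[\bM]^{\vir}. \]
\end{Prop}

\begin{proof}
{\em Step 1.} By (2), the cone of $du$ is a perfect complex whose fibers have cohomology only in degree $1$. So it equals $V^\vee[-1]$ for a vector bundle $V$, and we obtain a triangle
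\begin{equation}\label{eq:triangle}
V\to\cE^\vee[-1]|_{\bM}\to\cN^\vee[-1].
\end{equation}
For $q\in M$, the fiber $V|_q\subset H^1(\cE|_q)^\vee$ is the annihilator of $H^1(\cN|_q)$. Since $\bM$ is quasi-smooth, $H^1(\TT_{\bQ}|_q)\to H^1(\cN|_q)$ is surjective. Now (1) and \eqref{eq:zero} give $Z(d\varphi)=V$.

{\em Step 2.} Let $\bD\to\bQ\times\A^1$ be the derived deformation space of $\bM\to\bQ$; see \cite{Hek,HKR}. This morphism is affine and of finite presentation, and it is an isomorphism over $t\ne0$. The fiber $\bD_0$ is $\tot\cN$. All fibers of $\bD\to\A^1$ are quasi-smooth, so $\bD$ is a quasi-smooth derived DM stack.

The deformation space is functorial in the morphism. For the zero section of $\tot\cE$ it is $\tot\cE\times\A^1$, with structure map $(e,t)\mapsto(te,t)$. Hence $u$ and its null-homotopy give a section $\tilde u$ of $\cE|_{\bD}$ with $t\tilde u=u$. Its restriction to $\bD_0$ is the linear map $du$. Functoriality also gives $\bM\times\A^1\to\bD$, and thus an embedding of $V\times\A^1$ in $\bL(\cE|_{\bD},\tilde u)$.

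We claim that the zero locus of the cosection of $\bL(\cE|_{\bD},\tilde u)$ is $V\times\A^1$. By \eqref{eq:pullback} this can be checked on fibers. For $t\ne0$ it is Step 1. A closed point of $\bD_0$ is a pair $(q,\nu)$ with $\nu\in H^0(\cN|_q)$, and by (2) the section $\tilde u$ vanishes there only if $\nu=0$. The obstruction space at $(q,0)$ is $H^1(\TT_{\bM}|_q)\oplus H^1(\cN|_q)$, and $d\tilde u=(0,du)$ on it. So the claim for $t=0$ follows from \eqref{eq:zero}.

A class on $V\times\A^1$ has the same Gysin restrictions at $0$ and $1$. By \eqref{eq:pullback},
\[ [\bL(\cE,u)]^{\vir}_\varphi=[\bL(\cE|_{\bD_0},du)]^{\vir}_\varphi\quad\text{in }A_*(V). \]

{\em Step 3.} Let $\tau$ be the tautological section of $\cN$ on $\bD_0$. By \eqref{eq:triangle}, the map
\[ \bL(\cE|_{\bD_0},du)\to\bL(\cN|_{\bD_0},\tau) \]
is a torsor under $V$. In particular it is smooth. It is compatible with the functions $\varphi$, because $\langle p,du(\nu)\rangle=\langle du^\vee(p),\nu\rangle$. Over the zero section $M$ it restricts to $\rho$. The derived zero locus of $\tau$ is $\bM$. So by \eqref{eq:known} the localized class of the target is $(-1)^{\rank\cN}[\bM]^{\vir}$. Applying \eqref{eq:pullback} completes the proof.
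\end{proof}

\subsubsection{Proof of Theorem \ref{Thm2}}
We apply Proposition \ref{prop:clean} to $\bQ_Z\to\bQ_Y$ and the complex \eqref{eq:E}. The map $F_\bullet|_Z\to\cO_Z$ is zero, which provides the null-homotopy. At a closed point $f:C\to Y$, the value of $u$ is
\[ f^*s\in H^0(\cE|_f)\subset H^0(C,f^*F_1^\vee). \]
It vanishes only if $f$ factors through $Z$. This proves (1).

For (2), let $\bZ'\to Y$ be the derived zero locus of the section $s$ of $F_\bullet^\vee$. Its structure sheaf is the Koszul algebra
\[ \cdots\to F_2\oplus{\textstyle\bigwedge^2}F_1\to F_1\to\cO_Y , \]
and $\LL_{\bZ'/Y}|_Z=F_\bullet|_Z[1]$. By the definition of a presentation, this algebra has $H^0=\cO_Z$ and $H^{-1}=0$. Locally, a resolution of $\cO_Z$ is therefore obtained from it by adjoining variables of degree at most $-3$. So in the triangle
\[ F_\bullet|_Z[1]\to\LL_{Z/Y}\to\LL_{Z/\bZ'} \]
the last term lies in degrees at most $-3$. For $f:C\to Z$ put $T^j=\Ext^j(f^*\LL_{Z/\bZ'},\cO_C)$, where the pullback is derived. Then $T^j=0$ for $j\le2$. Since $H^i(\cN|_f)=\Ext^{i+1}(f^*\LL_{Z/Y},\cO_C)$, we have exact sequences
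\[ T^{i+1}\to H^i(\cN|_f)\to H^i(C,f^*F_\bullet^\vee)\to T^{i+2}. \]
The middle map is thus bijective for $i=0$ and injective for $i=1$. The same holds for $H^i(C,f^*F_\bullet^\vee)\to H^i(\cE|_f)$, because the cone of $\RR\pi_*f^*F^\vee_\bullet\to\cE$ is $B[-1]$. The composition of these two maps is $du$, which proves (2).

By Proposition \ref{prop:clean}, the zero locus of the cosection on the chart $\bL(\cE,u)$ is a vector bundle $V$ over $Q_Z$. The localized class of the chart is $(-1)^\chi$ times the pullback of $[Q_Z]^{\vir}$, where $\chi=\rank\cN$. Since $du$ factors through $\RR\pi_*f^*F_\bullet^\vee$, the bundle $B^\vee$ acts on $V$ through a linear map $B^\vee\to V$. Hence the zero locus in $\LG$ is the vector bundle stack $[V/B^\vee]$. The pullbacks from $Q_Z$ to $V$ and from $[V/B^\vee]$ to $V$ are isomorphisms on Chow groups. So $\rho^*$ is an isomorphism, and the formula follows from the definition of $[\LG]^{\vir}_\varphi$. \hfill$\Box$

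\subsubsection{Proof of Corollary \ref{Cor2}}
Under a sufficiently ample embedding $Z\subset\PP V_1$, the homogeneous ideal of $Z$ is generated by quadrics $s_1,\dots,s_a$, and their syzygies are generated by linear ones; see \cite{EL}. Write these as $\sum_i\phi_{ij}s_i=0$ for $1\le j\le b$. They give a presentation
\[ \cO(-3)^{\oplus b}\xrightarrow{\ \phi\ }\cO(-2)^{\oplus a}\xrightarrow{\ s\ }\cO . \]
Put $V_2=\CC^a$. Let $\GG_m$ act on $V_1$, $V_2$, and $\GG_a^b$ with weights $1$, $-2$, and $-3$. Let $c\in\GG_a^b$ act by
\[ (x,p)\mapsto(x,\ p+\phi(x)c). \]
Since $\phi$ is linear in $x$, this defines a linear representation of $G=\GG_a^b\rtimes\GG_m$. The cubic $w=\sum_ip_is_i(x)$ is invariant. The quotient $[((V_1-\{0\})\times V_2)/G]$ is $[F_1/F_2]$, and $w$ is the function induced by $s$. Now apply Theorem \ref{Thm2} to stable maps to $Y=\PP V_1$. \hfill$\Box$

\begin{example}
Let $\phi$ be a general skew-symmetric $7\times7$ matrix of linear forms on $\PP^6$. Its seven principal $6\times6$ Pfaffians cut out a smooth Calabi--Yau threefold $Z$ of codimension three. With suitable signs, their syzygy matrix is $\phi$. Hence the model with $G=\GG_a^7\rtimes\GG_m$ acting on $\CC^7\oplus\CC^7$ and $w=\sum_i\pm p_i\mathrm{Pf}_i(\phi)$ gives the Gromov--Witten class of $Z$. In genus $g$ and degree $d$ the sign is $(-1)^{7d+3(1-g)}$.
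\end{example}

\begin{Rmk}
1. The class $[\LG]^{\vir}_\varphi$ is defined for every $Z$ with a presentation. If $Z\subset Y\times T$ is flat over a smooth variety $T$, a presentation of $Z$ restricts to a presentation of each fiber. By \eqref{eq:pullback}, the classes of the fibers are then Gysin restrictions of a single class.

2. The class $[Q_Z]^{\vir}$ has no deformation invariant extension to all $Z$, so some hypothesis in Theorem \ref{Thm2} is necessary. Indeed, twisted cubics have a flat limit in common with disjoint unions of a smooth plane cubic and a point \cite{PS}. For unmarked genus zero maps of degree three, the virtual class has degree $1$ in the first case. In the second case the moduli space is empty.

3. For $F_2\ne0$ the stack $\LG$ depends on $\phi$, so it need not inherit a torus action from $Y$. We do not obtain a torus localization formula for the invariants of $Z$.
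\end{Rmk}

\end{document}
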